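\documentclass[11pt,twoside,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}

\DeclareMathOperator{\Dom}{Dom}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[A maximum principle for Jacobi matrices]{A maximum principle\\ for unbounded Jacobi matrices with\\ almost monotonic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 47B36. Secondary: 39A22, 42C05}
\keywords{Jacobi matrix, continuous spectrum, maximum principle, Carleman's condition}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of \'Swiderski's criterion for an unbounded Jacobi matrix to be self-adjoint with continuous spectrum filling the real line. One substitution reduces the criterion to an elementary maximum principle for a three-term recurrence. The same substitution shows that the hypotheses imply Carleman's condition, and it answers a question of \'Swiderski about the redundancy of one assumption.
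\end{abstract}

\maketitle

\section{Introduction}
Let $a_n > 0$ and $b_n \in \mathbb{R}$ for $n \geq 0$. The \emph{Jacobi matrix} with these entries acts on complex sequences by
\[
   (Cu)_n = a_{n-1} u_{n-1} + b_n u_n + a_n u_{n+1} \quad (n \geq 0),
\]
where $a_{-1} = u_{-1} = 0$. We regard it as an operator in $\ell^2$ with the maximal domain $\Dom(C) = \{ u \in \ell^2 \colon Cu \in \ell^2 \}$.

Spectra of such matrices with growing weights $a_n$ have been studied by means of commutators (Dombrowski \cite{D87}), subordinacy (Clark \cite{Clark}) and transfer matrices (Janas and Moszy\'nski \cite{JM}). \'Swiderski \cite{Sw} combined ideas from the first two approaches into a criterion which contains a free sequence $\{\alpha_n\}$, and applied it to birth and death processes and to a conjecture of Chihara. Our purpose is to simplify the proof of this criterion.

We write $\sigma(C)$ for the spectrum of $C$ and $\sigma_p(C)$ for the set of its eigenvalues. The negative part of $s \in \mathbb{R}$ is $s^- = \max(-s,0)$.

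\begin{thmx}[\'Swiderski \cite{Sw}] \label{thm:main}
Suppose that for some positive sequence $\{\alpha_n\}$
\begin{flalign}
   \tag{a} &\lim_{n \to \infty} a_n = \infty, &\\
   \tag{b} &\sum_{n=1}^\infty \left[ \frac{a_{n+1}}{a_n} \frac{\alpha_{n+1}}{\alpha_n} - \frac{a_n}{a_{n-1}} \frac{\alpha_{n-1}}{\alpha_n} \right]^- < \infty, \\
   \tag{c} &\sum_{n=1}^\infty \frac{1}{a_{n-1}} \left| \frac{a_{n-1}}{a_n} - \frac{\alpha_{n-1}}{\alpha_n} \right| < \infty, \\
   \tag{d} &\sum_{n=1}^\infty \left| \frac{b_{n+1}}{a_n} - \frac{b_n}{a_{n-1}} \frac{\alpha_{n-1}}{\alpha_n} \right| < \infty, \\
   \tag{e} &\sum_{n=0}^\infty \frac{1}{a_n \alpha_n} = \infty, \\
   \tag{f} &\lim_{n \to \infty} \frac{\alpha_{n-1}}{\alpha_n} \frac{a_n}{a_{n-1}} = 1, \\
   \tag{g} &\limsup_{n \to \infty} \frac{|b_n|}{a_n} < 2.
\end{flalign}
Then $C$ is self-adjoint, $\sigma_p(C) = \emptyset$ and $\sigma(C) = \mathbb{R}$.
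\end{thmx}

The applications mentioned above use $\alpha_n = a_n$. For this choice it is asked in \cite[Section~1]{Sw} whether (g) follows from the remaining assumptions. A by-product of our proof is that it does.

\begin{corx} \label{cor:B}
Suppose that $a_n \to \infty$ and
\[
   \sum_{n=0}^\infty \frac{1}{a_n^2} = \infty, \qquad
   \sum_{n=0}^\infty \left[ \frac{a_{n+1}^2}{a_n^2} - 1 \right]^- < \infty, \qquad
   \sum_{n=0}^\infty \frac{|b_{n+1} - b_n|}{a_n} < \infty.
\]
Then $b_n/a_n \to 0$, $C$ is self-adjoint, $\sigma_p(C) = \emptyset$ and $\sigma(C) = \mathbb{R}$.
\end{corx}

The proof of Theorem~\ref{thm:main} in \cite{Sw} attaches to a solution $u$ of the eigenvalue equation a quadratic expression $S_n$, versions of which appear in \cite{D85}, \cite{DN} and \cite{Clark}. This expression is written in two ways, and the extreme values of a binary quadratic form are computed in order to compare it with $a_n \alpha_n (u_n^2 + u_{n+1}^2)$. Next, the relative increments $(S_{n+1} - S_n)/S_n$ are estimated and $S_n$ is bounded from below through an infinite product. Self-adjointness is then taken from the limit point--limit circle theory \cite[Theorem~3]{Simon}. The later extensions to periodic perturbations \cite{ST} and to block matrices \cite{SwBlock} estimate solutions by the same scheme, and we know of no other proof.

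Our starting point is that the substitution $x_n = \sqrt{a_n \alpha_n}\, u_n$ turns the eigenvalue equation into
\begin{equation} \label{eq:normal}
   x_{n-1} + \theta_n x_{n+1} = g_n x_n \quad (n \geq 1),
\end{equation}
where, by (b), (c) and (d),
\[
   \theta_n^2 \leq 1 \quad \text{and} \quad g_{n+1} = \theta_n g_n \quad \text{up to summable errors.}
\]
If $\limsup |g_n| < 2$, such a recurrence obeys a maximum principle: on every distant interval, the largest term of a solution is controlled by the last two. This is proved by a single telescoping sum which starts at the largest term. It takes the place of the two representations, the extremal computation and the analysis of relative increments. Moreover, the bound on $\theta_n$ leads to Carleman's condition, so the limit point--limit circle theory is not needed either. From operator theory we use only the definition of the adjoint and the fact that a self-adjoint operator has real spectrum.

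The cancellation in our sum is the one discovered in the works cited above: its boundary terms are $S_n$ in the new variables (see Remark~\ref{rem:Sn}). Rescaling a solution by its expected amplitude, and absorbing a summable error into a maximum, are standard devices of asymptotic analysis. What we add is the observation that in the form \eqref{eq:normal} nothing more is required.

Section~\ref{sec:tools} recalls how the spectral conclusions follow from properties of solutions. Section~\ref{sec:proof} contains the maximum principle and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:special}, which is not needed for that proof, deals with condition~(g) and Corollary~\ref{cor:B}.

\section{Tools} \label{sec:tools}
By a \emph{generalized eigenvector} for $\lambda \in \mathbb{R}$ we mean a real sequence $\{u_n\}_{n=0}^\infty$, not identically zero, such that
\begin{equation} \label{eq:rec}
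   a_{n-1} u_{n-1} + a_n u_{n+1} = (\lambda - b_n) u_n \quad (n \geq 1).
\end{equation}
Two consecutive terms of such a sequence cannot both vanish. Let $\{\delta_n\}$ be the standard basis of $\ell^2$.

The next statement is classical. Its first part is Carleman's criterion \cite{Carleman}, and its second part is also used in \cite{Sw}. We prove both, so that the argument depends on no quoted result.

\begin{proposition} \label{prop:tools}
If $\sum 1/a_n = \infty$, then $C$ is self-adjoint. If, in addition, no $\lambda \in \mathbb{R}$ has a generalized eigenvector in $\ell^2$, then $\sigma_p(C) = \emptyset$ and $\sigma(C) = \mathbb{R}$.
\end{proposition}
\begin{proof}
For $u, v \in \Dom(C)$ summation by parts gives
\[
   \langle Cu, v \rangle - \langle u, Cv \rangle = \lim_{n \to \infty} a_n ( u_{n+1} \overline{v_n} - u_n \overline{v_{n+1}} ).
\]
The sequence in parentheses is absolutely summable and $\{1/a_n\}$ is not, so the limit is zero. Thus $C \subset C^*$. If $v \in \Dom(C^*)$, then $(C^* v)_n = \langle v, C \delta_n \rangle = (Cv)_n$ for all $n$, so $v \in \Dom(C)$. Hence $C = C^*$.

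Let $\lambda \in \mathbb{R}$, and let $u \in \ell^2$ be such that $(C - \lambda) u$ is a multiple of $\delta_0$. The real and imaginary parts of $u$ satisfy \eqref{eq:rec}, so $u = 0$. Therefore $C - \lambda$ is injective and $\delta_0$ is not in its range.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}
For real coefficients $\theta_n$, $g_n$ in \eqref{eq:normal} we put
\[
   \epsilon_n = [1 - \theta_n^2]^- + |g_{n+1} - \theta_n g_n|.
\]

\begin{proposition}[Maximum principle] \label{prop:max}
Let $\eta > 0$ and $N \geq 1$ be such that $|g_k| \leq 2 - 4\eta$ for $k \geq N$ and $\sum_{k \geq N} \epsilon_k \leq \eta$. Then every real solution of \eqref{eq:normal} satisfies
\[
   \eta \max_{N \leq k \leq m} x_k^2 \leq 2 (x_{m-1}^2 + x_m^2) \quad (m \geq N).
\]
\end{proposition}
\begin{proof}
Let the maximum be attained at the index $n$. Multiplying the $k$th equation by $x_{k-1} - \theta_k x_{k+1}$ we get
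\[
   x_{k-1}^2 - \theta_k^2 x_{k+1}^2 = g_k x_{k-1} x_k - \theta_k g_k x_k x_{k+1}.
\]
For $n \leq k < m$ we have $|x_k|, |x_{k+1}| \leq |x_n|$, and so
\[
   x_{k-1}^2 - x_{k+1}^2 \leq g_k x_{k-1} x_k - g_{k+1} x_k x_{k+1} + \epsilon_k x_n^2.
\]
Summation over these $k$ gives
\begin{equation} \label{eq:sum}
   x_{n-1}^2 + x_n^2 - g_n x_{n-1} x_n \leq x_{m-1}^2 + x_m^2 - g_m x_{m-1} x_m + \eta x_n^2.
\end{equation}
Since $|g_k x_{k-1} x_k| \leq (1 - 2\eta)(x_{k-1}^2 + x_k^2)$ for $k \geq N$, it follows that $2 \eta x_n^2 \leq 2(x_{m-1}^2 + x_m^2) + \eta x_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the two assumptions of Proposition~\ref{prop:tools}. Denote the two terms in (b) by
\[
   r_n = \frac{a_{n+1} \alpha_{n+1}}{a_n \alpha_n}, \qquad t_n = \frac{a_n \alpha_{n-1}}{a_{n-1} \alpha_n}.
\]
The summands in (c) and (d) are then $|1 - t_n|/a_n$ and $|b_{n+1} - t_n b_n|/a_n$. By (f) we have $t_n \to 1$, so (b) gives $r_n \geq 1/2$ for large $n$.

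Let $u$ be a generalized eigenvector for $\lambda \in \mathbb{R}$, and set $x_n = \sqrt{a_n \alpha_n}\, u_n$. Equation \eqref{eq:rec} multiplied by $\sqrt{\alpha_{n-1}/a_{n-1}}$ is \eqref{eq:normal} with
\[
   \theta_n = \sqrt{\frac{t_n}{r_n}}, \qquad
   g_n = \sqrt{t_n}\, \frac{\lambda - b_n}{a_n} = \frac{\lambda - b_n}{a_{n-1} \sqrt{r_{n-1}}}.
\]
Hence
\[
   \epsilon_n = \frac{[r_n - t_n]^-}{r_n} + \frac{|\lambda (1 - t_n) - (b_{n+1} - t_n b_n)|}{a_n \sqrt{r_n}},
\]
which is summable by (b), (c) and (d). Also $\limsup |g_n| < 2$ by (a), (f) and~(g). So Proposition~\ref{prop:max} applies with some $\eta$ and $N$, and for large $m$
\[
   0 < \eta \max(x_N^2, x_{N+1}^2) \leq 2(x_{m-1}^2 + x_m^2) \leq 4 a_m \alpha_m (u_{m-1}^2 + u_m^2),
\]
where we used $r_{m-1} \geq 1/2$. By (e), $u \notin \ell^2$.

Finally, put $A_n = \alpha_n \sqrt{t_n}$. Then $A_{n+1} = \alpha_n \sqrt{r_n}$, so $A_n / A_{n+1} = \theta_n \leq 1 + \epsilon_n$. With $K = \exp \sum_{n \geq 1} \epsilon_n$ we obtain
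\begin{equation} \label{eq:monotone}
   A_k \leq K A_m \quad (1 \leq k \leq m).
\end{equation}
Since $t_n \to 1$, this shows that $\inf \alpha_n > 0$, and (e) yields $\sum 1/a_n = \infty$.
\end{proof}

\begin{remark} \label{rem:Sn}
In terms of $u$, the left-hand side of \eqref{eq:sum} equals
\[
   a_{n-1} \alpha_{n-1} u_{n-1}^2 + a_n \alpha_n u_n^2 - (\lambda - b_n) \alpha_{n-1} u_{n-1} u_n,
\]
which is the expression $S_n$ of \cite{Sw}. In the variables $x_n$ both squares have coefficient one. This is why the inequality $2|yz| \leq y^2 + z^2$, applied at the two ends of the sum, is all that we need to know about it.
\end{remark}

\section{Special cases} \label{sec:special}
We have seen that $\{\alpha_n\}$ is always bounded away from zero. If it is unbounded above, then condition~(g) can be omitted. The argument is that of Kronecker's lemma on series.

\begin{theorem} \label{thm:g}
Let conditions \textup{(a)--(f)} of Theorem~\ref{thm:main} hold with an unbounded sequence $\{\alpha_n\}$. Then $b_n / a_n \to 0$. In particular, \textup{(g)} holds.
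\end{theorem}
\begin{proof}
We use the notation of the previous proof with $\lambda = 0$. Neither the summability of $\{\epsilon_n\}$ nor \eqref{eq:monotone} depended on (g). The sequence $\{A_n\}$ is unbounded, so by \eqref{eq:monotone} it tends to infinity. As $\theta_k = A_k / A_{k+1}$, we have
\[
   |A_{k+1} g_{k+1} - A_k g_k| \leq A_{k+1} \epsilon_k \leq K A_m \epsilon_k \quad (1 \leq k < m).
\]
Consequently
\[
   |g_m| \leq \frac{A_n |g_n|}{A_m} + K \sum_{k \geq n} \epsilon_k \quad (1 \leq n < m).
\]
Letting first $m \to \infty$ and then $n \to \infty$ we get $g_m \to 0$. It remains to recall that $g_m = -\sqrt{t_m}\, b_m / a_m$ and $t_m \to 1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
For $\alpha_n = a_n$ we have $t_n = 1$ and $r_n = a_{n+1}^2 / a_n^2$, so (a)--(f) hold and $\{\alpha_n\}$ is unbounded. The assertions follow from Theorems~\ref{thm:g} and~\ref{thm:main}.
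\end{proof}

\begin{example}
For bounded $\{\alpha_n\}$ condition (g) cannot be omitted. Take $a_n = n+1$, $b_n = 2n+1$ and $\alpha_n \equiv 1$. The summands in (b), (c) and (d) all equal $1/(n(n+1))$, and (a), (e) and (f) are clear. However, $C$ is the Jacobi matrix of the Laguerre polynomials, so $\sigma(C) = [0, \infty)$.
\end{example}

\end{document}
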